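\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\def\E{{\sf E}}
\def\eps{\varepsilon}
\def\proofend{\hfill$\square$\medskip}
\def\Proof{\medskip\noindent{\bf Proof. }}
\renewcommand{\Pr}{{\sf P}}

\title{A short proof of the Kahn--Kim--Lov\'asz--Vu bounds\\
on the cover time and the blanket time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kahn, Kim, Lov\'asz and Vu showed that the cover time $C$ and the
blanket time $B$ of a graph on $n$ vertices satisfy
$M/2\le C\le B\le 10^5M(\ln\ln n)^2$, where $M$ is the Matthews bound
formed from commute times. We give a short, self-contained proof,
constants included. The main point is to add the elapsed time to every
normalized visit count. The ratio of two such shifted counts is
controlled by one explicit supermartingale, and these ratios multiply
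along chains. The lower bound is a telescoping sum.
\end{abstract}

\section{Introduction}

Let $X_0,X_1,\dots$ be the random walk on a connected graph $G$ with
vertex set $V$, where $|V|=n\ge2$; loops and multiple edges are allowed.
Write $P$ for its transition matrix and $\pi$ for its stationary
distribution. The {\it cover time} $C$ is the expected time needed to see
every vertex, from the worst starting vertex.

The blanket time, which goes back to Winkler and Zuckerman \cite{WZ},
asks in addition that the visits be evenly spread. We use the strong form
considered in \cite{KKLV}.

\smallskip

\noindent{\bf Definition.} The normalized visit count of a vertex $x$ is
\[
L_T(x)=\frac{1}{\pi_x}\,\bigl|\{t:\ 0\le t<T,\ X_t=x\}\bigr| .
\]
Let ${\bf B}$ be the least $T\ge1$ with $\max L_T\le 2\min L_T$. The
{\it blanket time} $B$ is the largest value of $\E[{\bf B}]$ over all
starting vertices.

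\smallskip

No vertex is unvisited at time ${\bf B}$, so $C\le B$. (Counting the
visits at times $0,\dots,T$ would lower ${\bf B}$ by one, and counting
those at times $1,\dots,T$ amounts to starting from $X_1$. The theorem
below therefore holds under these conventions too.)

Let $H(i,j)$ be the expected time to reach $j$ from $i$, with $H(i,i)=0$,
and let $\kappa(i,j)=H(i,j)+H(j,i)$ be the commute time. Put
\[
\kappa_S=\min_{i,j\in S,\ i\ne j}\kappa(i,j),\qquad
M=\max_{S\subseteq V,\ |S|\ge2}\kappa_S\ln|S| .
\]
Note that $M\ge2\ln2>1$. Our subject is the main theorem of \cite{KKLV}.

\begin{theo}[Kahn, Kim, Lov\'asz and Vu]\label{MAIN}
Every connected graph on $n\ge2$ vertices satisfies
\[
\frac12M\le C\le B\le10^5M(\ln\ln n)^2 .
\]
\end{theo}

The original proof derives the lower bound from exact formulas for the
cover time. For the upper bound it proves a Chernoff inequality for
variables with geometric tails, and applies it to the excursions of the
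walk restricted to two vertices. This compares two visit counts at a
random time which depends on one of the vertices. To combine the
comparisons along a tree, each vertex receives its own thresholds, and
four kinds of bad edges are distinguished.

Barlow, Ding, Nachmias and Peres \cite{BDNP} and Lehec \cite{Leh} refined
the upper bound. Both papers quote the excursion estimate of \cite{KKLV}
and keep a system of thresholds, and their proofs are written for $C$
(the extension to $B$ is remarked on in \cite{BDNP}). Ding, Lee and Peres
\cite{DLP} determined $C$ and $B$ up to constant factors, and so proved
$B=O(C)$, using a Ray--Knight isomorphism theorem and the theory of
Gaussian processes.

Our proof compares the shifted counts $T+L_T(x)$, all at the same fixed
time $T$.

\begin{lemma}\label{RATIO}
For every starting vertex, all vertices $i\ne j$, every integer $T\ge1$
and every $\eps>0$,
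\[
\Pr\left[\frac{T+L_T(i)}{T+L_T(j)}>e^{\eps}\right]
\le e^{\eps}\exp\left(-\frac{\eps^2T}{\kappa(i,j)}\right).
\]
\end{lemma}

The lemma follows from a one-step computation and Markov's inequality,
without excursions or random times. It requires no knowledge of the size
of either count, so the thresholds and the case analysis disappear as
well: a single union bound finishes the proof.

The closest earlier estimate we know is due to Croydon
\cite[Theorem 1.1(b)]{Cro}, who uses excursions to get Gaussian tails for
differences of truncated visit counts. Our supermartingale is of the
standard Feynman--Kac type used by Donsker and Varadhan \cite{DV}, and
taming a ratio by an additive shift is familiar from learning theory
\cite{Hau}. The separated sets along which we chain are essentially those
in the remark closing Section 5 of \cite{KKLV}. The lower bound combines
the random ordering of Matthews \cite{Mat} with an identity of Tetali and
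Winkler \cite{TW}, which is also used in \cite{KKLV}. What we add is
Lemma \ref{RATIO} with its proof and use, and the telescoping which
replaces the cover time formulas.

In Section \ref{FORMULAS} we derive the facts about hitting times that we
need, so that the proof of Theorem \ref{MAIN} depends on no quoted
result. The lower bound is proved in Section \ref{LOWERBOUND}. Lemma
\ref{RATIO} and the upper bound are proved in Section \ref{UPPERBOUND}.
The remarks ending these two sections are not needed for the theorem.

\section{Formulas for the hitting time}\label{FORMULAS}

One way to reach $z$ is to reach $y$ and then wait for $z$, so
\begin{equation}\label{TRIANGLE}
H(x,z)\le H(x,y)+H(y,z).
\end{equation}

Write $H_j$ for the function $x\mapsto H(x,j)$, and $\delta_j$ for the
function equal to $1/\pi_j$ at $j$ and to $0$ elsewhere. Then
\begin{equation}\label{STEP}
PH_j-H_j=\delta_j-1 .
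\end{equation}
Away from $j$, this follows by conditioning on the first step. Both sides
have mean zero under $\pi$, so they agree at $j$ too.

Let $h(i)=\sum_x\pi_xH(x,i)$ and
$\langle f,g\rangle=\sum_x\pi_xf(x)g(x)$. By (\ref{STEP}),
\begin{equation}\label{INNER}
\langle PH_j-H_j,\,H_i\rangle=H(j,i)-h(i).
\end{equation}
Since $\pi_xP(x,y)=\pi_yP(y,x)$, the left side is symmetric in $i$ and
$j$. Thus $H(j,i)-h(i)=H(i,j)-h(j)$, which is the identity of Tetali and
Winkler. We use it in the form
\begin{equation}\label{SPLIT}
2H(i,j)=\kappa(i,j)+h(j)-h(i).
\end{equation}

\section{Proof of the lower bound}\label{LOWERBOUND}

Let $S$ be a set of $s\ge2$ vertices, and start the walk at a vertex $v$
which minimizes $h$ on $S$. List the rest of $S$ as $j_1,\dots,j_{s-1}$,
in a uniformly random order independent of the walk. Let $T_k$ be the
first time by which $j_1,\dots,j_k$ have all been seen, with $T_0=0$, and
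let $Y_k=X_{T_k}\in S$.

Condition on the order and on the walk up to time $T_{k-1}$. If $j_k$ has
been seen already, then $T_k=T_{k-1}$ and $Y_k=Y_{k-1}$. Otherwise
$Y_k=j_k\ne Y_{k-1}$, and the walk needs $H(Y_{k-1},j_k)$ more steps on
average. Hence
\[
\E[T_k-T_{k-1}]=\E[H(Y_{k-1},Y_k)].
\]
The second case occurs when $j_k$ is the last of $j_1,\dots,j_k$ to be
discovered, which has probability $1/k$ because the order is random. Now
apply (\ref{SPLIT}) and sum over $k$. The values of $h$ telescope, and
$h(Y_{s-1})\ge h(v)$, so
\[
2C\ge2\E[T_{s-1}]
=\sum_{k=1}^{s-1}\E[\kappa(Y_{k-1},Y_k)]+\E[h(Y_{s-1})]-h(v)
\ge\kappa_S\sum_{k=1}^{s-1}\frac1k\ge\kappa_S\ln s .
\]
Maximizing over $S$ gives $C\ge M/2$. \proofend

\noindent{\bf Remark.} The bound is stated in \cite{KKLV} also for a walk
started from $\pi$. For that version, put all of $S$ in random order.
Then $\E[T_1]=\E[h(Y_1)]=\bar h$, the average of $h$ on $S$, and
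telescoping from $k=2$ gives $2\E[T_s]\ge\bar h+\kappa_S\sum_{k=2}^s1/k$.
For $g=\sum_{j\in S}H_j$, formula (\ref{INNER}) shows that
$0\le\langle g-Pg,g\rangle\le s^2\bar h-\binom s2\kappa_S$. Therefore
\[
2\E[T_s]\ge\kappa_S\Bigl(\frac12-\frac1{2s}+\sum_{k=2}^s\frac1k\Bigr)
\ge\kappa_S\ln s,
\]
the bracket being the trapezoid sum for the convex function $1/x$ on
$[1,s]$.

\section{Proof of the upper bound}\label{UPPERBOUND}

\noindent{\bf Proof of Lemma \ref{RATIO}.} Put $\theta=e^\eps$,
$\lambda=(\theta-1)/(\theta\kappa(i,j))$ and
\[
f(x)=1+\lambda\theta\bigl(H(x,j)+H(j,i)-H(x,i)\bigr).
\]
Then $f(j)=1$ and $f(i)=\theta$, and $1\le f\le\theta$ by
(\ref{TRIANGLE}). Let $w=\lambda(\delta_i-\theta\delta_j)$. From
(\ref{STEP}) and the values of $f$ at $i$ and $j$, we get
\[
Pf=f+\lambda\theta(\delta_j-\delta_i)=(1-w)f\le e^{-w}f .
\]
This says that
\[
Z_t=f(X_t)\,e^{w(X_0)+\dots+w(X_{t-1})}
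=f(X_t)\,e^{\lambda(L_t(i)-\theta L_t(j))}
\]
satisfies $\E[Z_{t+1}\mid X_0,\dots,X_t]\le Z_t$. In particular
$\E[Z_T]\le Z_0\le\theta$.

The event in the lemma is $L_T(i)-\theta L_T(j)>(\theta-1)T$, and it
forces $Z_T>e^{\lambda(\theta-1)T}$. Markov's inequality completes the
proof, since
\[
\lambda(\theta-1)=\frac{e^\eps+e^{-\eps}-2}{\kappa(i,j)}
\ge\frac{\eps^2}{\kappa(i,j)} .
\]
\proofend

\noindent{\bf Proof of the upper bound in Theorem \ref{MAIN}.} Let
$n_k=2^{2^k}$, and define $d\ge1$ by $n_{d-1}\le n<n_d$. Put $S_d=V$. For
$0\le k<d$, let $S_k$ be an inclusion-maximal set of vertices whose
pairwise commute times exceed $M/\ln n_k$. The definitions of $M$ and $d$
give $|S_k|<n_k$ for $0\le k\le d$. In particular $S_0$ is a single
vertex.

For each $1\le k\le d$ and each $x\in S_k$, use the maximality of
$S_{k-1}$ to choose one $y\in S_{k-1}$, possibly $x$ itself, with
\[
\kappa(x,y)\le\frac{M}{\ln n_{k-1}}=\frac{2M}{\ln n_k}.
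\]
Call $xy$ a {\it link} of level $k$. Any two vertices are joined, through
$S_0$, by a chain of at most $2d$ links.

Set $\eps=1/(7d)$ and $A=2M/\eps^2=98d^2M$, and fix an integer $T\ge2A$.
Call a link {\it bad} if the values of $T+L_T$ at its ends differ by a
factor greater than $e^\eps$. By Lemma \ref{RATIO}, used in both
directions, a link of level $k$ is bad with probability at most
$2e^\eps n_k^{-T/A}\le3n_k^{-T/A}$. Since $n_k\ge4^k$, the probability
that some link is bad is at most
\[
3\sum_{k=1}^d n_k^{1-T/A}\le3\cdot4^{2-T/A}\sum_{k\ge1}4^{-k}=4^{2-T/A}.
\]

Suppose that no link is bad. Multiplying along a chain, and using
$e^{2d\eps}=e^{2/7}<4/3$, we find that $3(T+\max L_T)\le4(T+\min L_T)$.
Also $T=\sum_x\pi_xL_T(x)\le\max L_T$. Hence
\[
3\max L_T\le T+4\min L_T\le\max L_T+4\min L_T,
\]
so $\max L_T\le2\min L_T$ and ${\bf B}\le T$.

We have shown that $\Pr[{\bf B}>T]\le4^{2-T/A}$ for $T\ge2A$, from any
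starting vertex. As $A>98$, it follows that
\[
\E[{\bf B}]=\sum_{T\ge0}\Pr[{\bf B}>T]
\le1+\int_0^\infty\min\{1,4^{2-t/A}\}\,dt
=1+\Bigl(2+\frac1{\ln4}\Bigr)A\le3A=294\,d^2M .
\]

It remains to observe that $d\le11\,|\ln\ln n|$. If $d=1$, then
$n\in\{2,3\}$ and $|\ln\ln n|>0.094>1/11$. If $d\ge2$, then
$\ln\ln n\ge(d-1)\ln2+\ln\ln2>d/7$. Since $294\cdot11^2<10^5$, the
theorem follows. \proofend

\noindent{\bf Remark.} This section uses only (\ref{TRIANGLE}) and
(\ref{STEP}), so it applies to every finite irreducible Markov chain,
reversible or not. It also shows that the visits stay balanced. Replace
Markov's inequality by Ville's inequality \cite{Vil}, which states that a
nonnegative supermartingale satisfies
$\Pr[\sup_tZ_t\ge a]\le\E[Z_0]/a$ for $a>0$. The bound in Lemma
\ref{RATIO} then holds for the event that $T+L_t(i)>e^\eps(T+L_t(j))$ for
some $t$. Since $\max L_t\ge T$ for $t\ge T$, with probability at least
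$1-4^{2-T/A}$ we have $\max L_t\le2\min L_t$ for all $t\ge T$
simultaneously.

\medskip

\noindent{\bf Remark.} Letting $\eps$ depend on the link gives the upper
bound on $B$ of Ding, Lee and Peres \cite{DLP}, with an explicit
constant. Let ${\cal A}_0=\{V\},{\cal A}_1,\dots,{\cal A}_m$ be
successively finer partitions of $V$ with $|{\cal A}_k|\le n_k$, the last
consisting of singletons. Let $D_k(x)$ be the $\kappa$-diameter of the
class of $x$ in ${\cal A}_k$, and put
$\gamma=\max_x\sum_k\sqrt{2^kD_k(x)}$. Choose a representative in every
class. Link the representative $x$ of each class of ${\cal A}_k$ to the
representative of the class of ${\cal A}_{k-1}$ containing $x$, and use
$\eps=\sqrt{2^{k-1}D_{k-1}(x)}/(7\gamma)$ for this link. Along the chain
from any vertex to the representative of $V$, these numbers add up to at
most $1/7$. With $A=98\gamma^2$, a link of level $k$ is bad with
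probability at most $3\exp(-2^kT/A)\le3n_k^{-T/A}$. The argument above
now gives $B\le294\gamma^2$, and the infimum of $\gamma$ is Talagrand's
functional $\gamma_2(V,\sqrt\kappa)$. The matching lower bound on $C$,
which is the harder half of \cite{DLP}, is not addressed here.

\end{document}
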